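\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-1cm} A polynomial removal lemma for graphs with low-rank edge classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed graph, and let $G$ be a multipartite graph with one bipartite edge class for each edge of $H$. Suppose that the classes indexed by a forest in $H$ are arbitrary, and that each other class is the support of a matrix of rank at most $r$. We show that $G$ satisfies the removal lemma for $H$ with a bound polynomial in $\epsilon$ and $1/r$. The exponent depends only on $H$, and the forest cannot be replaced by any subgraph containing a cycle. For a cycle only one class is restricted, and we determine the best exponent of $r$. We do not improve the known bounds for arbitrary graphs.
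\end{abstract}

\section{Introduction}

The graph removal lemma \cite{RuSz,EFR} says that a graph on $n$ vertices with $\epsilon n^2$ edge-disjoint copies of a graph $H$ on $h$ vertices contains at least $\delta n^h$ copies of $H$, where $\delta>0$ depends only on $\epsilon$ and $H$. Fox \cite{Fox} showed that $\delta^{-1}$ may be taken to be a tower of twos of height $O_H(\log \epsilon^{-1})$. In the other direction, Alon \cite{Al} used Behrend's construction \cite{Be} to show that $\delta$ is not polynomial in $\epsilon$ unless $H$ is bipartite.

The central problem in this area is to close the gap between these bounds, above all for the triangle. This paper falls well short of that goal. Our results concern a restricted class of host graphs, and they give no new bound for the triangle removal lemma in general.

Polynomial bounds are known under several hypotheses on the host. Fox and Lov\'asz \cite{FoLo} proved one for the arithmetic triangle removal lemma in $\F_p^n$. For graphs of bounded VC-dimension they follow from the regularity lemmas of Alon, Fischer, and Newman \cite{AFN} and Lov\'asz and Szegedy \cite{LoSz}, and for semi-algebraic graphs from the work of Fox, Pach, and Suk \cite{FPS}. In these results the exponent depends on the characteristic or on the dimension. Here we give a hypothesis under which the exponent depends only on $H$, and which leaves part of the host completely unrestricted.

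We need some terminology. Let $H$ have vertex set $[h]$ and no isolated vertices. An {\it $H$-partite graph} $G$ consists of disjoint sets $V_1,\ldots,V_h$ of size $n$ and a bipartite graph $G_{ij}$ between $V_i$ and $V_j$ for each edge $ij$ of $H$. We call the graphs $G_{ij}$ the {\it edge classes}. A {\it copy} of $H$ is a tuple $(x_1,\ldots,x_h)\in V_1\times\cdots\times V_h$ such that $x_ix_j$ is an edge of $G_{ij}$ for every edge $ij$ of $H$.

The {\it support rank} of a bipartite graph over a field $\F$ is the least rank of a matrix over $\F$ whose nonzero entries are exactly at its edges. Over $\mathbb{C}$ this is the nondeterministic rank studied by de Wolf \cite{dW}. For example, the graph of pairs $x,y\in\F^r$ with $\langle x,y\rangle\neq 0$ has support rank at most $r$. Over $\F_2$ it has VC-dimension $r$, so bounds with an exponent proportional to the dimension are exponentially small in $r$.

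\begin{theorem}\label{main}
Let $F$ be a forest in $H$, and let $t$ be the number of edges of $H$ not in $F$. Let $G$ be an $H$-partite graph in which $G_{ij}$ has support rank at most $r$ over a fixed field $\F$ for every $ij\notin F$. If $G$ has at least $\epsilon n^2$ edge-disjoint copies of $H$, then the number of copies of $H$ in $G$ is at least
$$\frac12\left(\frac{\epsilon}{2hr^t}\right)^h n^h.$$
\end{theorem}

For a cycle we can be more precise.

\begin{theorem}\label{cycles}
Let $m\geq 3$, and let $G$ be a $C_m$-partite graph one of whose edge classes has support rank at most $r$ over some field. If $G$ has at least $\epsilon n^2$ edge-disjoint copies of $C_m$, then the number of copies of $C_m$ in $G$ is at least
$$\frac{\epsilon}{2}\left(\frac{\epsilon}{2(m-2)r}\right)^{m-2}n^m.$$
\end{theorem}

For the triangle this gives $\delta=\epsilon^2/(4r)$. In Section \ref{sharp} we show that the exponent $m-2$ of $r$ is best possible, and that no polynomial bound holds in Theorem \ref{main} if $F$ contains a cycle.

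The triangle case is a counting form of the standard fact that the size of an induced matching is at most the support rank. Rank arguments of this kind were used for algebraic hypergraphs by Sudakov and Tomon \cite{SuTo}. What we add is a way to carry the rank information along a tree of arbitrary edge classes.

We now sketch the proof. Take a random member of the packing, and an independent small sample from each part. We replace the vertices of the chosen copy by sampled vertices, working from the leaves of $F$ towards the roots. We do not keep a single valid copy along the way. Instead we keep a linear relation: the contribution of a subtree to the low-rank constraints lies in the span of the contributions of sampled embeddings of that subtree. These contributions lie in a space of small dimension, so a symmetry argument shows that the relation rarely fails. At the roots it expresses a nonzero scalar as a linear combination of values of sampled tuples, and so one of these tuples is a copy of $H$.

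The key lemma is proved in the next section, and Theorems \ref{main} and \ref{cycles} in Section \ref{proofs}. We conclude with an arithmetic version and an open problem. We have not tried to optimize the dependence on $\epsilon$.

\section{Key Lemma}

\subsection{Sampling subspaces}

The following lemma is an instance of the leave-one-out argument familiar from randomized linear programming; see G\"artner and Welzl \cite{GW}.

\begin{lemma}\label{loo}
Let $W_1,\ldots,W_{s+1}$ be independent, identically distributed random subspaces of a vector space of dimension at most $d$. The probability that $W_{s+1}\not\subseteq W_1+\cdots+W_s$ is at most $d/(s+1)$.
\end{lemma}
\begin{proof}
Call $i$ {\it exceptional} if $W_i\not\subseteq\sum_{j\neq i}W_j$. For each exceptional $i$, choose $w_i\in W_i$ outside this sum. No $w_i$ lies in the span of the others, so at most $d$ indices are exceptional. By symmetry, each of the $s+1$ indices is exceptional with the same probability.
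\end{proof}

\subsection{Replacing a subtree by sampled vertices}

Let $H,F,G,\epsilon,r,t$ be as in Theorem \ref{main}. We regard $F$ as a forest on all of $[h]$, and choose a root in each component. Let $T_v$ consist of $v$ and its descendants. Call the edges of $H$ outside $F$ {\it low}. For each low edge $e=ij$, fix a matrix $M_e$ of rank at most $r$ with support $G_{ij}$.

For $T\subseteq[h]$ write $V_T=\prod_{i\in T}V_i$. For $\phi\in V_{T_v}$, define a function $f_{v,\phi}:V_{[h]\setminus T_v}\to\F$ by
$$f_{v,\phi}(\psi)=\prod_{e \text{ low},\ e\cap T_v\neq\emptyset}M_e(\phi,\psi).$$
Here $M_e(\phi,\psi)$ is the entry of $M_e$ at the two vertices that the tuple $(\phi,\psi)$ assigns to $e$.

As a function of $\psi$, a factor with $e\subseteq T_v$ is constant. Every other factor is a row or column of $M_e$, and so lies in a fixed space of dimension at most $r$. Hence all the functions $f_{v,\phi}$ lie in a single space $U_v$ of dimension at most $r^t$.

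For each $v$, let $S_v$ be a list of $s$ independent uniformly random vertices of $V_v$, with different lists independent. Call $\phi\in V_{T_v}$ {\it admissible} if it maps every edge of $F$ within $T_v$ to an edge of $G$, and $\phi(w)\in S_w$ for every $w\in T_v\setminus\{v\}$. For $x\in V_v$, let
$$L_v(x)=\mathrm{span}\{f_{v,\phi}:\phi\text{ admissible},\ \phi(v)=x\}\subseteq U_v.$$
This subspace does not depend on $S_v$.

Fix a family of at least $\epsilon n^2$ edge-disjoint copies of $H$. Let $\xi=(\xi_1,\ldots,\xi_h)$ be a uniformly random member of it, independent of the lists. Let $S_v^*$ be the set of vertices in $S_v$ adjacent to $\xi_u$ if $v$ has parent $u$, and let $S_v^*=S_v$ if $v$ is a root. Call $v$ {\it good} if
$$L_v(\xi_v)\subseteq\sum_{x\in S_v^*}L_v(x).$$

\begin{lemma}\label{key}
With the notation above, the following hold.
\begin{enumerate}
\item Each $v$ fails to be good with probability at most $r^t/(\epsilon(s+1))$.
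\item If every vertex of $T_v$ is good, then $f_{v,\xi|T_v}$ is a linear combination of functions $f_{v,\phi}$ with $\phi$ admissible and $\phi(v)\in S_v^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, condition on all lists other than $S_v$. This fixes the map $L_v$.

Suppose first that $v$ has parent $u$. For $p\in V_u$ and $x\in V_v$, put $W_p(x)=L_v(x)$ if $px$ is an edge, and $W_p(x)=\{0\}$ otherwise. Let $\beta(p,x)$ be the probability that $W_p(x)\not\subseteq\sum_{x'\in S_v}W_p(x')$. By Lemma \ref{loo}, for every $p$ we have
$$\frac1n\sum_{x\in V_v}\beta(p,x)\leq\frac{r^t}{s+1}.$$
The copies in the family are edge-disjoint, so $(\xi_u,\xi_v)$ takes each value with probability at most $1/(\epsilon n^2)$. Therefore $v$ fails to be good with probability
$$\mathbb{E}\,\beta(\xi_u,\xi_v)\leq\frac{1}{\epsilon n^2}\sum_{p,x}\beta(p,x)\leq\frac{r^t}{\epsilon(s+1)}.$$

Suppose next that $v$ is a root. As $v$ is not isolated in $H$, each vertex of $V_v$ lies in at most $n$ members of the family. So $\xi_v$ takes each value with probability at most $1/(\epsilon n)$, and the same calculation applies with $L_v$ in place of $W_p$.

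We prove part 2 by induction on $|T_v|$. Since $v$ is good, it is enough to show that $f_{v,\xi|T_v}\in L_v(\xi_v)$. This is immediate if $v$ has no children.

Let $c$ be a child of $v$, and fix any $\theta\in V_{T_v\setminus T_c}$. For $\phi\in V_{T_c}$ and $\psi\in V_{[h]\setminus T_v}$ we have
\begin{equation}\label{factor}
f_{v,(\phi,\theta)}(\psi)=f_{c,\phi}(\theta,\psi)\prod_e M_e(\theta,\psi),
\end{equation}
where the product is over the low edges that meet $T_v$ but not $T_c$. This product does not depend on $\phi$. Hence any linear relation among the functions $f_{c,\phi}$ also holds among the functions $f_{v,(\phi,\theta)}$, whatever $\theta$ is.

By the induction hypothesis, $f_{c,\xi|T_c}$ is a linear combination of functions $f_{c,\phi}$ with $\phi$ admissible and $\phi(c)\in S_c^*$. Substitute these relations for the children of $v$ one at a time, using (\ref{factor}) in each term. We obtain $f_{v,\xi|T_v}$ as a linear combination of functions $f_{v,\phi}$ with $\phi(v)=\xi_v$. In each such $\phi$, the restriction to each $T_c$ is admissible, and $\phi(c)$ is a sampled neighbor of $\xi_v$. So $\phi$ is admissible, and $f_{v,\xi|T_v}\in L_v(\xi_v)$.
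\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cycles}}\label{proofs}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $s=\lfloor 2hr^t/\epsilon\rfloor$. By Lemma \ref{key}, part 1, all vertices of $H$ are good with probability at least $1/2$. We claim that in this case $S_1\times\cdots\times S_h$ contains a copy of $H$.

Call a tuple {\it valid} if $M_e$ is nonzero on it for every low edge $e$. The tuple $\xi$ is valid. We process the roots one at a time, keeping a valid tuple that agrees with $\xi$ on the unprocessed components of $F$.

Let $v$ be the next root, and let $\psi$ be the restriction of the current tuple to $[h]\setminus T_v$. Then $f_{v,\xi|T_v}(\psi)\neq0$. By Lemma \ref{key}, part 2, there is an admissible $\phi$ with $\phi(v)\in S_v$ and $f_{v,\phi}(\psi)\neq0$. The low edges not meeting $T_v$ are unaffected, so $(\phi,\psi)$ is valid.

At the end we have a valid tuple of sampled vertices that also maps every edge of $F$ to an edge of $G$. This proves the claim.

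If $G$ has $\delta n^h$ copies of $H$, then the expected number of copies among the $s^h$ sampled tuples is $\delta s^h$. Hence $\delta s^h\geq1/2$, which gives the theorem. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{cycles}:}
Label the cycle so that the class of low rank lies between $V_m$ and $V_1$. Let $F$ be the path $1,2,\ldots,m$, rooted at $m$. Then $t=1$ and $T_v=[v]$.

Let $s=\lfloor 2(m-2)r/\epsilon\rfloor$. With probability at least $1/2$, the vertices $1,\ldots,m-2$ are all good. In this case apply Lemma \ref{key}, part 2, with $v=m-2$, and evaluate the resulting relation at $(\xi_{m-1},\xi_m)$. The function $f_{v,\xi|T_v}$ is nonzero there. So there are sampled vertices $x_1,\ldots,x_{m-2}$ such that $(x_1,\ldots,x_{m-2},\xi_{m-1},\xi_m)$ is a copy of $C_m$.

Let $N(\xi)$ be the number of copies of $C_m$ containing the edge $\xi_{m-1}\xi_m$. The expected number of these copies whose other vertices are sampled is $(s/n)^{m-2}\,\mathbb{E}N(\xi)$, counted with the multiplicities of the lists. Hence $\mathbb{E}N(\xi)\geq\frac12(n/s)^{m-2}$.

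The edges $\xi_{m-1}\xi_m$ are distinct for distinct members of the family. So $G$ has at least $\frac12\epsilon n^2(n/s)^{m-2}$ copies of $C_m$. \qed

\section{Sharpness}\label{sharp}

The examples in this section are the usual ones \cite{RuSz,Al}. We use the following form of Behrend's theorem \cite{Be}. For fixed $m\geq 3$ and large $n$, there is a set $S$ of positive integers less than $n/m$ with $|S|\geq ne^{-O(\sqrt{\log n})}$, such that every solution of $s_1+\cdots+s_{m-1}=(m-1)s_m$ in $S$ has $s_1=\cdots=s_m$.

Suppose that $H$ contains the cycle $1,2,\ldots,m$. Let $n>h$ be a large prime, and let each $V_i$ be a copy of $\mathbb{Z}_n$. For $i<m$, join $x\in V_i$ to $x+s\in V_{i+1}$ for each $s\in S$. Join $x\in V_1$ to $x+(m-1)s\in V_m$ for each $s\in S$. Make all other edge classes complete.

The tuples $(x,x+s,\ldots,x+(h-1)s)$ with $x\in\mathbb{Z}_n$ and $s\in S$ are copies of $H$. They are edge-disjoint, since any two coordinates determine $x$ and $s$. So there are $\epsilon n^2$ edge-disjoint copies, where $\epsilon=|S|/n\geq e^{-O(\sqrt{\log n})}$.

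By the choice of $S$, the first $m$ coordinates of any copy of $H$ form such a progression. The total number of copies is therefore
\begin{equation}\label{count}
n|S|\,n^{h-m}=\epsilon\, n^{-(m-2)}n^h.
\end{equation}

Every class outside the cycle has support rank $1$, and the density of copies in (\ref{count}) is smaller than any fixed power of $\epsilon$. Thus no polynomial bound holds in Theorem \ref{main} when $F$ contains a cycle, even for $r=1$.

When $H=C_m$, every class has support rank at most $r=n$, and $\epsilon=r^{-o(1)}$. By (\ref{count}), the density of copies is at most $r^{-(m-2)}$. So the exponent of $r$ in Theorem \ref{cycles} cannot be lowered, even at the price of a larger fixed power of $\epsilon$.

\section{Concluding remarks}

\noindent{\bf An arithmetic version.}
Let $\Gamma$ be a group of order $n$, and let $A_1,\ldots,A_m\subseteq\Gamma$. Suppose that $A_m=\{g:\langle u,\rho(g)w\rangle\neq0\}$, where $\rho$ is a representation of dimension $r$ over some field and $u,w$ are vectors. Suppose also that $a_1\cdots a_m=1$ has $\epsilon n$ solutions with $a_i\in A_i$, no two of which agree in any coordinate.

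Following Kr\'al', Serra, and Vena \cite{KSV}, take $m$ copies of $\Gamma$, and join $x\in V_i$ to $y\in V_{i+1}$ when $x^{-1}y\in A_i$, with indices modulo $m$. Each solution gives $n$ cycles, every cycle arises from one solution, and the given solutions yield $\epsilon n^2$ edge-disjoint cycles. The last class is the support of the matrix $\langle u,\rho(x^{-1})\rho(y)w\rangle$, which has rank at most $r$.

By Theorem \ref{cycles}, the equation has $\Omega_m(\epsilon^{m-1}r^{-(m-2)}n^{m-1})$ solutions. No assumption on $\Gamma$ or on $A_1,\ldots,A_{m-1}$ is needed.

\medskip
\noindent{\bf Further directions.}
Every dense bipartite graph is close in cut norm to a matrix of bounded rank, so one might hope to use Theorem \ref{cycles} for arbitrary graphs. The argument above does not achieve this. The copies it finds may all use entries at which the approximating matrix is nonzero but the graph has no edge.

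One would need a version of Lemma \ref{key} in which the copies found are spread evenly over the low-rank class, so that they survive the deletion of a small fraction of it. We do not know whether this is possible with a loss that is quasi-polynomial in $r$.

\end{document}
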